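\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{tikz}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{rmk}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of recurrence in Ulam's original problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC classes: 37N05 (Primary), 37E10, 37A40 (Secondary).}

\begin{abstract}
We give an elementary proof of the theorem of Dong and Zhou that, in a resonant piecewise linear Fermi-Ulam accelerator, the escaping orbits form a null set and almost every orbit returns to its initial momentum level infinitely often. A particle which is very close to the fixed wall when the other wall turns around repeats its past collisions in reverse order, and so recovers its initial speed. Under resonance a circle rotation supplies infinitely many such moments. By separate arguments we also remove the resonance assumption.
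\end{abstract}

\maketitle

\section{Introduction}

Fermi \cite{Fermi} suggested in 1949 that cosmic rays owe their energy to repeated encounters with moving magnetic fields. To test this idea, Ulam \cite{Ulam} considered in 1961 a particle bouncing between a fixed wall and a periodically moving one. He experimented with a piecewise linear wall motion, and raised the question of \emph{escaping orbits}, along which the energy tends to infinity.

The answer depends on the regularity of the motion. If the wall moves smoothly enough, invariant curves keep the energy bounded \cite{LL,Pu}. If its velocity has one jump per period, de Simoi and Dolgopyat \cite{dSD} showed that the escaping set is null in a hyperbolic regime, and may have infinite measure in an elliptic one. The piecewise linear motion has two jumps per period, and its dynamics is parabolic.

Two works deal with exactly our setting. Zharnitsky \cite{Zh} constructed escaping orbits for Ulam's parameters. Dong and Zhou \cite[Theorem 1]{DZ} then proved that escaping orbits form a null set, and that almost every orbit is recurrent, whenever the largest distance between the walls is an integer multiple of the smallest. They derive adiabatic normal forms at high energy, find invariant circles, and identify the dynamics on each circle, case by case, as a skew product over an interval exchange. They approach the ergodicity of the base through a minimality criterion involving Rauzy graphs, apply Atkinson's theorem \cite{At}, and quote a further result to handle low energies.

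In this paper we prove their theorem with three short lemmas. Lemma \ref{lem:form} is a one-line equation of motion, valid at all energies. Lemma \ref{lem:mirror} gives an explicit inequality which forces the speed after $n$ periods to equal the initial speed. Lemma \ref{lem:target} shows that this inequality almost surely has infinitely many solutions. No interval exchange or cocycle appears, and the proof takes from ergodic theory only the ergodicity of an irrational rotation. We also prove recurrence for non-resonant parameters, a case left open in \cite[\S4]{DZ}. The quantum results of \cite{DZ} are independent of the classical ones and are not discussed here.

Several ingredients have a history. Lemma \ref{lem:form} is a space-time version of the unfolding of billiards \cite{ZK}. A rotation factor already occurs in \cite{DZ}. Time reversal is used in \cite{dSD} to pair accelerating orbits with decelerating ones, and long palindromes in codings of rotations are a familiar tool in spectral theory \cite{HKS}. Lemma \ref{lem:target} is a shrinking target statement of Kurzweil's type \cite{FK,Ku}, which we prove directly. The new point is that the palindromes themselves produce the returns.

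The complete proof of the theorem of Dong and Zhou is in \S\ref{sec:res}. The non-resonant models are treated in \S\ref{sec:non}, on which \S\ref{sec:res} does not depend. We end with some questions in \S\ref{sec:conc}.

\section{The Resonant Fermi-Ulam Models}\label{sec:res}

A particle with position $x(t)$ moves freely between a fixed wall at $0$ and a moving wall at $l(t)$. The function $l$ is $2T$-periodic and affine between consecutive \emph{turning moments} $nT$, $n\in\Z$, with
\[
l(0)=B,\qquad l(T)=A,\qquad 0<A<B .
\]
A collision replaces $\dot x$ by $-\dot x$ at the fixed wall, and by $2\dot l-\dot x$ at the moving wall. The \emph{phase cylinder} consists of the pairs $(t \bmod 2T,\,w)$, where $t$ is the moment of a collision with the moving wall and $w=-\dot x(t+)$. An orbit is \emph{singular} if it meets the moving wall at a turning moment, where the collision rule is undefined. We choose the unit of time so that $T=1$, and write $\|y\|$ for the distance from $y$ to $\Z$.

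Our aim in this section is Theorem \ref{thm:res}. We derive the equation of motion in \S\ref{ss:form} and the criterion for a return in \S\ref{ss:mirror}, and we verify the criterion in \S\ref{ss:rec}. The mechanism is shown in Fig.~\ref{fig:mirror}.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[xscale=1.5,yscale=2]
\draw[->] (0,0)--(6.3,0) node[anchor=west]{$t$};
\draw[->] (0,0)--(0,1.2) node[anchor=south]{$x$};
\draw[thick] (0,1)--(1,0.5)--(2,1)--(3,0.5)--(4,1)--(5,0.5)--(6,1) node[anchor=west]{$l(t)$};
\draw[blue,thick] (0,0.135)--(0.355,0)--(2.426,0.787)--(2.996,0)--(3.563,0.781)--(5.618,0)--(6,0.145);
\draw[dashed] (3,0)--(3,1.15);
\draw (0,1) node[anchor=east]{$B$} (0,0.5) node[anchor=east]{$A$}
      (0,0) node[anchor=north]{$0$} (3,0) node[anchor=north]{$n$} (6,0) node[anchor=north]{$2n$};
\end{tikzpicture}
\caption{A particle close to the fixed wall at the turning moment $n$ has the same speed at times $0$ and $2n$}
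\label{fig:mirror}
\end{figure}

\subsection{The Unfolded Normal Form}\label{ss:form}

Define the \emph{signed position} $z(t)=\pm x(t)$ by choosing a sign at time $0$ and switching it at every collision with either wall. Put
\[
z_n:=z(n),\qquad v_n:=\dot z(n),\qquad L_n:=2l(n).
\]
Thus $|v_n|$ is the speed at time $n$, and $L_n$ equals $2B$ for even $n$ and $2A$ for odd $n$.

\begin{lemma}[Normal form]\label{lem:form}
Along a non-singular orbit, $(z_{n+1},v_{n+1})$ is the only pair with $|z_{n+1}|<L_{n+1}/2$ such that
\begin{equation}\label{eq:form}
z_{n+1}-z_n\;=\;v_n-m_nL_{n+1}\;=\;v_{n+1}-m_nL_n
\end{equation}
for some integer $m_n$.
\end{lemma}

\begin{proof}
At the fixed wall both $z$ and $\dot z$ are continuous. At the moving wall $z$ jumps from $\pm l$ to $\mp l$, and $\dot z$ changes by $\mp2\dot l$. Since $l$ is affine on $[n,n+1]$, such a collision simply adds the function $\mp 2l(t)$ to $z(t)$. Hence on this interval
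\begin{equation}\label{eq:unfold}
z(t)=z_n+v_n(t-n)-2m(t)\,l(t),
\end{equation}
where $m(t)$ is the integer nearest to $(z_n+v_n(t-n))/(2l(t))$. This ratio is monotone and bounded, so the collisions are finite in number. At $t=n+1$ we obtain $z_{n+1}=z_n+v_n-m_nL_{n+1}$ and $v_{n+1}=v_n-m_n(L_{n+1}-L_n)$, which is \eqref{eq:form}. The bound on $|z_{n+1}|$ leaves only one choice of $m_n$.
\end{proof}

For a given $v_0$ the differences $z_n-z_0$ lie in a countable set, so only countably many $z_0$ are singular. On the phase cylinder the singular orbits fill countably many curves, parametrized by the velocity at the singular moment. We discard these orbits from now on. Every other collision can be traced back to time $0$, and by \eqref{eq:unfold} it is a piecewise smooth function of $(z_0,v_0)$. So a null set of states $(z_0,v_0)\in(-B,B)\times\R$ generates a null set on the phase cylinder, and it suffices to work with $(z_0,v_0)$.

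\subsection{Mirror Returns under Resonance}\label{ss:mirror}

\begin{definition}[Resonance, \cite{DZ}]\label{def:res}
The parameters are \emph{resonant} if $q:=(B-A)/A$ is a positive integer.
\end{definition}

For the rest of this section we assume resonance, and choose the unit of length so that $2A=1$. Then $L_n=1$ for odd $n$ and $L_n=q+1$ for even $n$. Since all $L_n$ are integers, \eqref{eq:form} gives
\begin{equation}\label{eq:rot}
v_n\equiv v_0,\qquad z_n\equiv z_0+nv_0 \pmod 1 .
\end{equation}
For $n\ge1$ and $v\in\R$ we put
\[
d_n(v):=\min_{1\le i\le n}\|2iv\| .
\]

\begin{lemma}[Mirror returns]\label{lem:mirror}
If $n\geq 1$ is odd and $6\|z_0+nv_0\|<d_n(v_0)$, then $v_{2n}=v_0$.
\end{lemma}

\begin{proof}
We reflect the past of the orbit about the moment $n$, by setting
\[
z'_{n+i}:=2z_n-z_{n-i},\qquad v'_{n+i}:=v_{n-i}\qquad(0\le i\le n).
\]
This sequence starts at $(z_n,v_n)$. It satisfies \eqref{eq:form}: since $L_{n+j}=L_{n-j}$ for all $j$, we have, with $m=m_{n-i-1}$,
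\[
z'_{n+i+1}-z'_{n+i}=z_{n-i}-z_{n-i-1}=v'_{n+i}-mL_{n+i+1}=v'_{n+i+1}-mL_{n+i}.
\]

It also stays between the walls. Indeed, $|z_n|<1/2$ because $n$ is odd, so $|z_n|=\|z_0+nv_0\|$ by \eqref{eq:rot}. Let $1\le i\le n$. As $L_{n-i}$ is an integer larger than $2|z_{n-i}|$,
\[
L_{n-i}-2|z_{n-i}|\;\ge\;\|2z_{n-i}\|\;=\;\|2z_n-2iv_0\|\;\ge\; d_n(v_0)-2|z_n|\;>\;4|z_n| .
\]
Therefore $|z'_{n+i}|\le 2|z_n|+|z_{n-i}|<L_{n+i}/2$.

By the uniqueness in Lemma \ref{lem:form}, the reflected sequence is the true continuation of the orbit. In particular $v_{2n}=v'_{2n}=v_0$.
\end{proof}

\subsection{Shrinking Targets and Recurrence}\label{ss:rec}

What remains is a statement about circle rotations alone.

\begin{lemma}[Shrinking targets]\label{lem:target}
Let $v$ be irrational. For almost every $z\in\R/\Z$ there are infinitely many odd $n\ge 1$ with $6\|z+nv\|<d_n(v)$.
\end{lemma}

\begin{proof}
The numbers $d_n=d_n(v)$ are positive, non-increasing and tend to $0$. We first recall why
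\begin{equation}\label{eq:gap}
d_N>\frac1{2(N+1)}\qquad\text{for infinitely many }N.
\end{equation}
Take any of the infinitely many $N$ with $d_{N+1}<d_N$. Write $d_N=|2iv-a|$ and $d_{N+1}=|2(N+1)v-b|$, with $a,b\in\Z$ and $1\le i\le N$. In the identity
\[
ib-(N+1)a=(N+1)(2iv-a)-i\big(2(N+1)v-b\big),
\]
the first term on the right has modulus $(N+1)d_N$ and the second has smaller modulus. So the left side is a nonzero integer of modulus less than $2(N+1)d_N$, and \eqref{eq:gap} follows.

Let $G_n$ be the open arc of radius $d_n/6$ centered at $-nv$. We must show that
\[
G:=\bigcap_{M\ge1}U_M,\qquad\text{where}\quad U_M:=\bigcup_{n\ge M,\ n\text{ odd}}G_n,
\]
has full measure. The centers $-nv$ with $n$ odd and $M\le n\le N$ are at least $d_N$ apart. So the arcs of radius $d_N/6$ around them are disjoint, and they lie in $U_M$. Hence $U_M$ has measure at least $\frac{N-M}{2}\cdot\frac{d_N}{3}$. Letting $N\to\infty$ along \eqref{eq:gap}, we see that each of the nested sets $U_M$, and therefore $G$, has measure at least $1/12$.

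Finally, $G_n+2v\subset G_{n-2}$ for $n\ge3$, so $G+2v\subset G$. The rotation by $2v$ is ergodic, and so $G$ has full measure.
\end{proof}

\begin{thm}[Recurrence, \cite{DZ}]\label{thm:res}
Under resonance, almost every orbit returns to its initial momentum level infinitely often: $v_{2n}=v_0$ for infinitely many $n\ge1$. The escaping orbits form a null set on the phase cylinder.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:mirror} and \ref{lem:target}, for every irrational $v_0$ and almost every $z_0\in(-B,B)$ we have $v_{2n}=v_0$ for infinitely many $n$. By Fubini's theorem this holds for almost every $(z_0,v_0)$. Such an orbit has the same energy at arbitrarily late times, so it does not escape.
\end{proof}

\begin{rmk}[Momentum levels]\label{rmk:level}
The levels used in \cite{DZ} are exactly the values of $v_0$. Let $k=B-A$ and let $v_0>0$ be large. The first collision with the moving wall has $t=(B-z_0)/(v_0+k)$ and $w=v_0+2k$. Its coordinates in \cite{DZ} are
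\[
\tau=\frac{(w-k)t}{2B}=\frac{B-z_0}{2B},\qquad I=\frac{(w-k)\,l(t)}{AB}=\frac{Bv_0+kz_0}{AB}.
\]
The floors $\mathcal C_{D,n}$ of that paper are the level sets of $\tau+\frac{I}{2q}=\frac12+\frac{v_0}{2k}$.
\end{rmk}

\begin{rmk}[Returns on the phase cylinder]\label{rmk:poinc}
Recurrence of the collision map follows as well. For almost every $v_0$, the first return map to $(-B,B)\times\{v_0\}$ at even times is defined almost everywhere. It is an injective piecewise translation, so it preserves length. By Poincar\'e's theorem, almost every orbit has returns with $z_{2n}\to z_0$. By \eqref{eq:unfold}, a small change of $z_0$ moves the collisions of the next period slightly in time, and does not alter their velocities. So almost every collision $(t,w)$ is followed by infinitely many collisions with the same $w$, at phases tending to $t$.
\end{rmk}

The exceptional set in Theorem \ref{thm:res} is never empty.

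\begin{example}[Escaping orbits]
Let $\frac q2<z_0<\frac{q+1}2$ and $v_0=m-\frac{q+1}2$ with $m\in\Z$. Then \eqref{eq:form} holds with $m_0=m$ and $m_1=m-1$, and gives
\[
z_1=z_0-\tfrac{q+1}{2},\qquad z_2=z_0,\qquad v_2=v_0+q .
\]
Hence $v_{2n}=v_0+nq$. For $q=1$ this is the family which Dong and Zhou identify with the orbits of \cite{Zh}.
\end{example}

\section{The Non-resonant Fermi-Ulam Models}\label{sec:non}

In this section we use Lemma \ref{lem:form}, which holds for all parameters, to go beyond resonance.

\begin{thm}[Recurrence for all parameters]\label{thm:all}
The conclusions of Theorem \ref{thm:res} hold for all $0<A<B$.
\end{thm}

We treat irrational $B/A$ in \S\ref{ss:irr} and rational $B/A$ in \S\ref{ss:rat}. Let $P(z_0,v_0):=(z_2,v_2)$, and call $F_v:=(-B,B)\times\{v\}$ a \emph{floor}. As before, it suffices to show for irrational $v$ that almost every point of $F_v$ returns to $F_v$ infinitely often under $P$.

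By \eqref{eq:form}, $P$ is invertible and translates subintervals of floors into floors, so it preserves length. With $k:=B-A$ and $\eta:=m_0-m_1$, the same equation gives
\begin{equation}\label{eq:eta}
z_0-2z_1+z_2=2B\eta,\qquad v_2-v_0=2k\eta .
\end{equation}
Since $|z_0-2z_1+z_2|<2A+2B<4B$, we have $\eta\in\{-1,0,1\}$.

\subsection{Irrational Ratios}\label{ss:irr}

We take $2A=1$, so that $k$ is irrational. In this case some neighboring floors are joined by very narrow passages.

\begin{lemma}[Narrow passages]\label{lem:flux}
The subset of $F_v$ on which $\eta=\pm1$ has length at most $\|v\pm k\|$.
\end{lemma}

\begin{proof}
By the symmetry $(z,v)\mapsto(-z,-v)$ we may take $\eta=1$. Put $s:=B-z_0>0$. By \eqref{eq:eta}, $B+s+2z_1=z_2<B$. Hence $s<-2z_1<1$ and $|z_1+s|<-z_1<\frac12$. On the other hand $z_1+s\equiv v+k+\frac12 \pmod 1$, so $|z_1+s|=\frac12-\|v+k\|$. Thus $z_1$ lies in an interval of length $\|v+k\|$, and the congruence confines $s\in(0,1)$ to a set of that length.
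\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all} for irrational $B/A$]
Given $\varepsilon>0$, choose integers $a,b\ge0$ with
\[
\|v-(2a+1)k\|+\|v+(2b+1)k\|<\varepsilon,
\]
and let $K$ be the union of the floors $F_{v+2jk}$ with $-a\le j\le b$. By Lemma \ref{lem:flux}, the exit set $K\setminus P^{-1}K$ has length less than $\varepsilon$.

Let $W$ be the set of points of $F_v$ which never return to $F_v$. The sets $P^jW$, $j\ge0$, are disjoint and $K$ has finite length, so almost every point of $W$ leaves $K$. Sending such a point to its last position before it first leaves $K$ is an injective, length preserving map into the exit set. So $W$ has length less than $\varepsilon$, and hence is null. The points of $F_v$ which return only finitely often lie in the null set $\bigcup_{j\ge0}P^{-j}W$.
\end{proof}

This use of wandering sets is standard; compare the recurrence of staircases in \cite{Tr}.

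\subsection{Rational Ratios}\label{ss:rat}

We choose the unit of length so that $2A$ and $2B$ are integers. Then \eqref{eq:rot} holds for all $n\in\Z$. Fix an irrational $v$. Adding $2A$ to $v_0$ adds $1$ to both $m_0$ and $m_1$, adds $2A$ to $v_2$, and leaves $z_1,z_2$ unchanged. So $P$ and $\eta$ descend to the finite union of floors
\[
X:=(-B,B)\times\big((v+\Z)/2A\Z\big).
\]
The next argument is modeled on Boshernitzan's criterion for unique ergodicity \cite{Bo}.

\begin{lemma}[Invariant sets]\label{lem:inv}
A measurable $P$-invariant set $E\subset X$ has zero or full measure in each floor.
\end{lemma}

\begin{proof}
Suppose that this fails in some floor, and take a large $N$ as in \eqref{eq:gap}. Slide an open interval of length $d_N/2$ along this floor, from a density point of $E$ to a density point of its complement. On the way we meet an interval $J$ of which $E$ occupies exactly one half.

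By \eqref{eq:rot}, the image of $J$ can be cut at time $n$ only if $J+nv$ meets $\frac12\Z$. This happens for at most one $n$ with $|n|\le N/2$, since two such times $n,n'$ would give $\|2(n-n')v\|<d_N$. So for one choice of sign, all the sets $P^{\pm j}J$ with $0\le j\le N/4$ are intervals. They are disjoint, because modulo $1$ they project to the disjoint arcs $J\pm2jv$. Their union $Y_N$ thus has length at least $Nd_N/8>1/32$, and $E$ occupies one half of each of them.

The points which lie in infinitely many $Y_N$ form a set of positive measure. None of them is a density point of $E$ or of its complement. This contradicts the Lebesgue density theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all} for rational $B/A$]
By \eqref{eq:eta} and Birkhoff's theorem, the mean drift
\[
\Delta(z_0,v_0):=\lim_{j\to\infty}\frac{v_{2j}-v_0}{j}=\lim_{j\to\infty}\frac{v_0-v_{-2j}}{j}
\]
exists almost everywhere on $X$. By Lemma \ref{lem:inv} it is almost everywhere constant on each floor. If $(z_n,v_n)_{n\in\Z}$ solves \eqref{eq:form}, then so does $(-z_{-n},v_{-n})_{n\in\Z}$. Hence $\Delta(-z_0,v_0)=-\Delta(z_0,v_0)$, and so $\Delta=0$ almost everywhere.

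By Lemma \ref{lem:inv} again, $X$ splits into finitely many ergodic components, and we have just seen that $\eta$ has mean zero on each. Atkinson's theorem \cite{At} states that the Birkhoff sums $S_j$ of an integrable real function of mean zero, over an ergodic automorphism of a non-atomic probability space, satisfy $\liminf_{j\to\infty}|S_j|=0$ almost everywhere. As $\eta$ is integer-valued, its sums vanish infinitely often. This means that $v_{2j}=v_0$ for infinitely many $j$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

Under resonance, recurrence comes from two features of \eqref{eq:form}: it is symmetric under reflection about a turning moment, and modulo $1$ it is a rotation. Lemma \ref{lem:mirror} also names explicit return times, and in the units $2A=T=1$ these do not depend on $q$.

Theorem \ref{thm:all} shows that typical recurrence does not require resonance, but its proof gives no return times. Two questions seem natural. How fast does $\max_{j\le n}|v_j|$ grow along a typical orbit, and how does this depend on the arithmetic of $B/A$? Do escaping orbits exist at all when $B/A$ is irrational?

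\end{document}
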